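\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed,cite}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\sn}{\mathsf{s}}
\newcommand{\sD}{\slashed{D}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\sump}{\sideset{}{'}\sum}

\begin{document}
\title{\bf The CP-violating Euler-Heisenberg Lagrangian\\ of a general renormalizable theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we compute the leading CP-violating part of the Euler-Heisenberg Lagrangian for an arbitrary renormalizable, anomaly-free gauge theory with massive charged particles and scalars. We first show that, contrary to earlier reports, the box diagram of a photon with vector and axial couplings does not generate the term $\lambda_3\cF\cG$. This term appears at two loops, where we obtain the whole CP-odd Lagrangian as explicit proper-time integrals, to all orders in a constant field and for arbitrary masses and charges. The result is finite and gauge independent. Vector and axial couplings enter it through the combination $m_1m_2\,\im(g_ag_v^*)$ of a massive gauge boson. The coefficient $\lambda_3$ is real, reduces to one-dimensional integrals of elementary functions, and is already non-zero in QED with one real scalar. For the Standard Model we show that the contribution of the CKM phase cancels through three loops. As an application, we discuss light by light scattering and vacuum birefringence.
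\end{abstract}

\section{Introduction}

The discrete symmetries C, P and T strongly restrict the self-interactions of light. At low energy these interactions are described by the Euler-Heisenberg (EH) Lagrangian \cite{HE,Schwinger}, whose general quartic part is
\begin{equation}
\cL_4=\lambda_1\cF^2+\lambda_2\cG^2+\lambda_3\cF\cG,\qquad
\cF=2(\mathbf{B}^2-\mathbf{E}^2),\qquad \cG=4\,\mathbf{E}\cdot\mathbf{B}.
\label{L4}
\end{equation}
The last term violates P and CP and is absent in QED. It can be searched for with birefringence and cavity experiments \cite{Millo,Gorghetto}, and it contributes to atomic electric dipole moments (EDMs) \cite{Ema}. It is therefore natural to ask which theories generate it, and with what coefficient.

A non-zero one-loop value of $\lambda_3$ was reported in \cite{Yamashita,Ghasemkhani} for a fermion with vector and axial couplings to the photon, although the two calculations disagree. It was further argued in \cite{Ghasemkhani,Impossibility} that only anomalous models can produce this term. Other calculations start from effective interactions: the QCD $\theta$ angle in chiral perturbation theory \cite{Millo}, a scalar with dimension-five couplings to $\cF$ and $\cG$ \cite{Gorghetto}, or a fermion with a dipole moment \cite{Gorghetto,Ema} (see \cite{Chang} for the gluonic analogue). In renormalizable theories, two-loop results are known for the CP-even EH Lagrangian of QED \cite{Ritus75,GK}, for the $\theta$ term \cite{Hisano,Banno} and for the three-gluon operator \cite{Weinberg,Abe}. To our knowledge, the corresponding calculation of $\lambda_3$ has not been done. For the CKM phase, ref.~\cite{Gorghetto} notes that no calculation exists and expects an effect at three loops or beyond.

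Here we solve the problem at leading order for general renormalizable theories. Our main results are eq.~\eqref{main}, which gives the two-loop CP-odd Lagrangian to all orders in the field, and eq.~\eqref{lambda3}, which gives $\lambda_3$. They contain the dipole-induced and scalar-induced terms of \cite{Ema,Gorghetto} as a limit and as a partial contribution, respectively. They also show that no anomaly is needed.

In Sec.~\ref{model} we revisit the axial photon coupling and introduce the general theory. In Sec.~\ref{construction} we identify the graphs that can contribute, and we evaluate them in Sec.~\ref{analysis}. The coefficient $\lambda_3$ is determined in Sec.~\ref{coupling}, together with checks and examples. Sec.~\ref{SM} treats the Standard Model and Sec.~\ref{pheno} the observables. We conclude in Sec.~\ref{conclusion}. The gauge identities are derived in the appendix.

\section{The model and main features}
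\label{model}

\subsection{A photon with an axial coupling}

The interaction considered in \cite{Yamashita,Ghasemkhani} is $-\bar\psi\gamma^\mu(g_v+g_a\gamma_5)\psi A_\mu$, with real couplings. Its one-loop $n$-point function $\Gamma_n$ is a sum over all orderings of the photons around the loop. The charge conjugation matrix $C$ and the free propagator $S(k)$ satisfy
\begin{equation}
C\gamma^\mu C^{-1}=-(\gamma^\mu)^T,\qquad C\gamma^\mu\gamma_5C^{-1}=(\gamma^\mu\gamma_5)^T,\qquad CS(k)C^{-1}=S(-k)^T .
\end{equation}
Transposing the Dirac trace therefore turns each ordering into the reversed one, with $g_v\to-g_v$. As in Furry's theorem, this gives
\begin{equation}
\Gamma_n(g_v,g_a)=\Gamma_n(-g_v,g_a)
\label{furry}
\end{equation}
for all momenta. The argument also holds with the 't Hooft-Veltman $\gamma_5$.

Since $\Gamma_4$ is homogeneous of degree four in the couplings, it contains only $g_v^4$, $g_v^2g_a^2$ and $g_a^4$. These terms have an even number of $\gamma_5$'s and hence no Levi-Civita tensor, whereas the vertex of $\cF\cG$ is linear in that tensor. Thus $\lambda_3=0$, as the CP invariance of the model requires. In particular, the $\gamma_5$ trace that leads to the imaginary coefficient $\lambda_3\propto i(g_v^3g_a+g_vg_a^3)$ in \cite{Ghasemkhani} cancels between opposite orientations of the loop. A true CP-violating phase is needed.

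\subsection{The general theory}

We consider any renormalizable, anomaly-free theory of scalars, fermions and gauge fields with an unbroken electromagnetic $U(1)$. We assume that all charged particles and all physical scalars are massive. We use mass eigenstates with real non-negative masses, $D_\mu=\partial_\mu+iqA_\mu$ and $P_{R,L}=(1\pm\gamma_5)/2$. Every interaction of the fermions has one of the forms
\begin{equation}
-\phi\,\bar\psi_1(y_LP_L+y_RP_R)\psi_2,\qquad
-V_\mu\,\bar\psi_1\gamma^\mu(g_LP_L+g_RP_R)\psi_2 ,
\label{vertices}
\end{equation}
where $g_{R,L}=g_v\pm g_a$. The fermions have masses $m_{1,2}$ and charges $q_{1,2}$. The boson has mass $M$ and charge $q_3=q_1-q_2$. To each vertex we associate the rephasing invariant
\begin{equation}
\cJ_S=m_1m_2\,\im(y_Ry_L^*),\qquad \cJ_V=m_1m_2\,\im(g_Rg_L^*)=2m_1m_2\,\im(g_ag_v^*).
\end{equation}
An unbroken generator obeys $m_1g_R=m_2g_L$, so $\cJ_V=0$ for massless gauge bosons.

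To cover Dirac and Majorana fields at once, we list particles and antiparticles separately and self-conjugate fields once. The interaction is then one half of the sum of \eqref{vertices} over all ordered triples $(\psi_1,\psi_2,\text{boson})$, colours included. We write $\sum'$ for one quarter of the sum over these triples. A generic vertex and its Hermitian conjugate are then counted once in total. A real neutral boson coupled diagonally to a Dirac fermion has weight $1/2$.

A real neutral scalar $h$ of mass $M_h$ couples diagonally to a charged Dirac fermion $f$ through $-h\bar\psi_f(y^h_{s,f}+iy^h_{p,f}\gamma_5)\psi_f$. Its diagonal coupling to any charged particle $n$ is given by the derivative $\partial_hm_n^2$ of the squared mass. We define
\begin{equation}
\kappa_h=\sum_f\frac{q_f^2\,y^h_{p,f}}{m_f},
\end{equation}
where sums over $f$ and $n$ count each particle-antiparticle pair once.

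We use the $R_\xi$ gauge that is covariant with respect to the external photon \cite{Fujikawa}, with $\xi=1$ until the end of Sec.~\ref{analysis}. Let $\chi$ be the Goldstone boson of a massive vector $V$. As shown in the appendix, gauge invariance implies
\begin{align}
\cJ_S\big|_\chi&=\frac{m_1^2-m_2^2}{M^2}\,\cJ_V,\label{id1}\\
\cL_{h\chi\chi}&=-\frac{M_h^2\,\partial_hM^2}{2M^2}\,h\chi^\dagger\chi,\label{id2}\\
\sum_h\kappa_h\,\partial_hM^2&=\sum_{\psi_1,\psi_2}\cJ_V\,\delta_{12},\qquad
\delta_{12}\equiv\frac{q_1^2}{m_1^2}-\frac{q_2^2}{m_2^2}.\label{id3}
\end{align}
The last two identities refer to a fixed charged $V$, and a neutral fermion contributes zero to $\delta_{12}$. The appendix also shows that $\kappa=0$ for neutral Goldstone bosons.

\section{Construction of the CP-odd Lagrangian}
\label{construction}

For a constant field, the effective Lagrangian is a function of $\cF$ and $\cG$. We denote by $\cL_{\rm odd}$ its part odd in $\cG$, with the total derivative ${\rm const}\times\cG$ dropped. Thus $\cL_{\rm odd}=\lambda_3\cF\cG+\dots$. A CP transformation conjugates all couplings $c$, so that
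\begin{equation}
\cL(\cF,\cG;c)=\cL(\cF,-\cG;c^*).
\label{CP}
\end{equation}
Any contribution that is unchanged by $c\to c^*$ is therefore even in $\cG$.

We choose a frame in which the fields are parallel to the third axis, with components $E$ and $B$. We work in Euclidean space, where $B$ and $iE$ are real and $\cL$ is $\ln Z$ per unit volume. Real electric fields are reached by analytic continuation. The fermion propagator is $(m-\sD)K$, with $K=(H+m^2)^{-1}$ and $H=-\sD^2$. The scalar and vector propagators $\Delta$ and $\Delta_{\mu\nu}$ are the inverses of $-D^2+M^2$ and $(-D^2+M^2)\delta_{\mu\nu}-2iqF_{\mu\nu}$. Each of $K$, $\Delta$ and $\Delta_{\mu\nu}$ has the proper-time form \cite{Schwinger}
\begin{equation}
e^{-iq\int_y^xA}\int_0^\infty ds\,e^{-sm^2}\prod_{f=B,\,iE}\frac{1}{4\pi S(f)}\exp\Big[-\frac{C(f)}{4S(f)}(x-y)_f^2\Big]\times(\text{spin factor}).
\label{kernel}
\end{equation}
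Here $S(f)=\sinh(qsf)/(qf)$, $C(f)=\cosh(qsf)$, and $(x-y)_f$ is the projection on the plane of the field $f$. With $a=qs$, the spin factor is $1$ for a scalar, and
\begin{equation}
R(a)=e^{\frac{i}{2}a\gamma_\mu\gamma_\nu F_{\mu\nu}}=e^{a\Sigma_3(B-i\gamma_5E)},\qquad \Lambda(a)=e^{2iaF}
\end{equation}
for a fermion and a vector, where $\Sigma_3$ is the spin matrix. Defining
\begin{equation}
\cc(a)=\cosh(aB)\cos(aE),\qquad \sn(a)=\sinh(aB)\sin(aE),
\end{equation}
we have
\begin{gather}
\tr\,R(a)=4\cc(a),\qquad \tr\,\gamma_5R(a)=-4i\,\sn(a),\qquad \gamma_\nu R(a)\gamma_\nu=4\big[\cc(a)+i\,\sn(a)\gamma_5\big],\label{traces}\\
\gamma_\mu\Lambda_{\mu\nu}(a)=R(a)\gamma_\nu R(-a).\label{cov}
\end{gather}
We shall also use the elementary identity
\begin{equation}
\sn(qs)=q^2EB\,S(B)S(iE).
\label{key}
\end{equation}

At one loop, a charged particle $n$ contributes the known proper-time integral \cite{Schwinger,VT} with spin weight
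\begin{equation}
\tau_n(a)=1,\qquad -2\cc(a),\qquad 2\cosh(2aB)+2\cos(2aE)-1
\label{tau}
\end{equation}
for spin $0$, $1/2$ and $1$. These weights are even in $\cG$, and the chiral rotation that makes the masses real only produces a term linear in $\cG$. Hence $\cL_{\rm odd}=0$ at one loop, for all values of the parameters. The counterterm graphs of the next order are variations of the one-loop Lagrangian with respect to these parameters, so they do not contribute either. The two-loop $\cL_{\rm odd}$ is thus independent of the renormalization scheme.

At two loops, graphs made of bosons and ghosts alone contain no Levi-Civita tensor and are even in $\cG$. In the reducible graphs, exchange of a massive vector gives zero, since no current can be formed from a constant $F_{\mu\nu}$. Exchange of a massless vector gives the finite term of \cite{GK}, which is built from the even one-loop Lagrangian and is itself even. Three classes remain: a fermion loop with an internal scalar line, a fermion loop with an internal vector line, and two one-loop tadpoles joined by a neutral scalar.

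\section{Perturbative analysis}
\label{analysis}

We start with scalar exchange. With $Y=y_LP_L+y_RP_R$ and $\bar Y=y_L^*P_R+y_R^*P_L$, the graph is
\begin{equation}
-\int d^4x\,\Delta(x,0)\,\tr\Big[Y\,\big((m_2-\sD)K_2\big)(x,0)\,\bar Y\,\big((m_1-\sD)K_1\big)(0,x)\Big].
\end{equation}
The terms with one $\sD$ have an odd number of Dirac matrices and vanish. The term with two $\sD$'s depends only on $|y_L|^2$ and $|y_R|^2$, so it is even in $\cG$ by \eqref{CP}. In the remaining term $K$ commutes with $\gamma_5$, and $Y\bar Y={\rm Re}(y_Ry_L^*)+i\gamma_5\,\im(y_Ry_L^*)$. The odd part is therefore
\begin{equation}
\cL_S=-i\cJ_S\int d^4x\,\Delta(x,0)\,\tr\big[\gamma_5K_2(x,0)K_1(0,x)\big].
\label{LS}
\end{equation}

The vector graph has the opposite overall sign, because each Euclidean vertex carries a factor $i$. Its mass term contains ${\rm Re}(g_Rg_L^*)-i\gamma_5\,\im(g_Rg_L^*)$, and the same reasoning gives
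\begin{equation}
\cL_V=-i\cJ_V\int d^4x\,\Delta_{\mu\nu}(x,0)\,\tr\big[\gamma_5\gamma_\mu K_2(x,0)\gamma_\nu K_1(0,x)\big].
\label{LV}
\end{equation}

We now insert \eqref{kernel}, with proper times $s_1,s_2$ for the fermions and $s_3$ for the boson. The three phase factors cancel by charge conservation. In each of the two planes, the Gaussian integral over $x$ gives $1/[(4\pi)^2U(f)]$, where
\begin{equation}
U(f)=C_1S_2S_3+S_1C_2S_3+S_1S_2C_3,\qquad U_0\equiv U(0)=s_1s_2+s_2s_3+s_3s_1 .
\end{equation}
For the spin traces we introduce
\begin{equation}
a_i=q_is_i,\qquad z=a_1+a_2,\qquad u=a_1+a_3,\qquad v=a_2-a_3 .
\end{equation}
The trace in \eqref{LS} is $-4i\,\sn(z)$. For \eqref{LV}, eqs.~\eqref{cov} and \eqref{traces} give
\begin{align}
\Lambda_{\mu\nu}(a_3)\,\tr\big[\gamma_5\gamma_\mu R(a_2)\gamma_\nu R(a_1)\big]
&=\tr\big[\gamma_5R(u)\gamma_\nu R(v)\gamma_\nu\big]\nonumber\\
&=-16i\big[\sn(u)\cc(v)-\cc(u)\sn(v)\big].
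\end{align}
After dropping the term linear in $\cG$, we obtain $\cL_S=-4\cJ_SX_S/(4\pi)^4$ and $\cL_V=-4\cJ_VX_V/(4\pi)^4$, with
\begin{align}
X_S&=\int d\nu\left[\frac{\sn(z)}{U(B)U(iE)}-\frac{z^2EB}{U_0^2}\right],\label{XS}\\
X_V&=4\int d\nu\left[\frac{\sn(u)\cc(v)-\cc(u)\sn(v)}{U(B)U(iE)}-\frac{(u^2-v^2)EB}{U_0^2}\right].\label{XV}
\end{align}
The measure is $d\nu=ds_1ds_2ds_3\,e^{-s_1m_1^2-s_2m_2^2-s_3M^2}$ on $s_i>0$.

Let us show that these integrals converge without any further subtraction. The denominators vanish only when at least two proper times do, which leaves three cases.
\begin{itemize}
\item Let $s_2,s_3=O(\epsilon)$. Then $U(f)=S_1(f)(s_2+s_3)[1+O(\epsilon)]$ and both numerators equal $\sn(a_1)+O(\epsilon)$. By \eqref{key}, both terms in each bracket equal $q_1^2EB/(s_2+s_3)^2+O(1/\epsilon)$. Their difference is integrable. The region $s_1,s_3\to0$ is treated in the same way.
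\item Let $s_1,s_2=O(\epsilon)$. Then $u+v=z=O(\epsilon)$. Since $\sn$ and $\cc$ are even functions, the numerators are $O(\epsilon)$. The integrands are at most $O(1/\epsilon)$ and are integrable.
\item Let all $s_i$ scale with $\epsilon$. The subtraction removes the leading term, of order $\epsilon^{-2}$, and leaves brackets of order $\epsilon^0$.
\end{itemize}
At large $s_i$ the brackets grow at most polynomially, apart from a factor bounded by $\exp[|q_3|s_3\max(|B|,|E|)]$ in $X_V$. The integrals therefore converge absolutely for $|q_3|\max(|B|,|E|)<M^2$, which is the usual stability condition for a charged vector. All ultraviolet divergences of \eqref{LS} and \eqref{LV} multiply the total derivative $\cG$, and no continuation of $\gamma_5$ away from four dimensions is needed.

We turn to the reducible graphs. They give $\sum_hT_h^2/(2M_h^2)$, where $T_h$ is the one-loop tadpole of $h$ with its zero-field value removed. Only the pseudoscalar couplings contribute to the odd part of $T_h$. By \eqref{key}, $\tr\,\gamma_5K(x,x)=-4iq^2EB/(4\pi m)^2$ exactly, and so
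\begin{equation}
T_h^{\rm odd}=\sum_f i\,y^h_{p,f}\,m_f\,\tr\,\gamma_5K_f(x,x)=\frac{4\kappa_hEB}{(4\pi)^2}.
\label{Todd}
\end{equation}
For the even part we define
\begin{equation}
\Omega_n=\int_0^\infty ds\,e^{-sm_n^2}\left[\frac{\tau_n(q_ns)}{S(B)S(iE)}-\frac{\tau_n(0)}{s^2}\right],
\end{equation}
and we denote by $\Omega^0_V$ the same integral for a scalar with the mass and charge of $V$. The vector and ghost loops together give the spin-one weight in \eqref{tau}. The Goldstone loop has the coupling \eqref{id2}. Hence
\begin{equation}
T_h^{\rm even}=-\frac{1}{(4\pi)^2}\left[\sum_n\partial_hm_n^2\,\Omega_n+M_h^2\sum_V\frac{\partial_hM^2}{2M^2}\,\Omega_V^0\right],
\label{Teven}
\end{equation}
where $n$ runs over the physical charged particles and $V$ over the charged vectors.

The odd part of the reducible graphs is $\sum_hT_h^{\rm odd}T_h^{\rm even}/M_h^2$. In the Goldstone term the factor $M_h^2$ cancels, and the sum over $h$ can be done with \eqref{id3}. This term then becomes proportional to $\cJ_V$, like the Goldstone exchange graph \eqref{id1}. Collecting all contributions, we arrive at the complete two-loop result
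\begin{equation}
\boxed{\begin{aligned}
\cL_{\rm odd}=-\frac{4}{(4\pi)^4}\bigg\{&\sump\cJ_S\,X_S
+\sump\cJ_V\Big[X_V+\frac{m_1^2-m_2^2}{M^2}X_S+\frac{\delta_{12}\,EB}{M^2}\,\Omega^0_V\Big]\\
&+EB\sum_h\frac{\kappa_h}{M_h^2}\sum_n\partial_hm_n^2\,\Omega_n\bigg\}.
\end{aligned}}
\label{main}
\end{equation}
Only physical particles appear in these sums.

Finally, we verify that \eqref{main} does not depend on the gauge. For general $\xi$, the vector propagator acquires the term
\begin{equation}
\frac{1}{M^2}\Big[\langle D_\mu\chi\,(D_\nu\chi)^\dagger\rangle_{M^2}-\langle D_\mu\chi\,(D_\nu\chi)^\dagger\rangle_{\xi M^2}\Big],
\label{long}
\end{equation}
where the subscript is the squared mass in the scalar propagator. In the tadpole, its $\xi$ dependence cancels against the ghosts. To insert it in \eqref{LV}, we use $\sD^2K=m^2K-1$ and $\{\gamma_5,\sD\}=0$, which give
\begin{align}
\Tr\big(\gamma_5[\sD,\chi]K_2[\sD,\chi^\dagger]K_1\big)={}&(m_1^2-m_2^2)\,\Tr\big(\gamma_5\chi K_2\chi^\dagger K_1\big)\nonumber\\
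&+\Tr\big(\gamma_5\chi\chi^\dagger K_1\big)-\Tr\big(\gamma_5\chi^\dagger\chi K_2\big).
\end{align}
Contracting $\chi$ with $\chi^\dagger$ and multiplying by $-i\cJ_V/M^2$, the right-hand side becomes exactly the sum of the Goldstone exchange and Goldstone tadpole terms. The second term of \eqref{long} therefore cancels both, and the first restores them at mass $M$. We recover \eqref{main} for every $\xi$. The reducible graphs are essential in this cancellation. A similar interplay of different topologies is known for Barr-Zee graphs \cite{AHKT}.

\section{Determination of the effective coupling $\lambda_3$}
\label{coupling}

To extract $\lambda_3$, we expand \eqref{main} to fourth order in the field. Let $\varpi=B^2-E^2$, so that $\varpi EB=\cF\cG/8$. We need
\begin{gather}
\sn(z)\simeq z^2EB\Big[1+\frac{\varpi z^2}{6}\Big],\qquad
\sn(u)\cc(v)-\cc(u)\sn(v)\simeq(u^2-v^2)EB\Big[1+\frac{\varpi(u^2+v^2)}{6}\Big],\nonumber\\
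U(B)U(iE)\simeq U_0^2\Big[1+\frac{\varpi}{6}\Big(\sum_ia_i^2+\frac{2s_1s_2s_3}{U_0}\sum_iq_ia_i\Big)\Big],\qquad
\Omega_n\simeq-\frac{b_nq_n^2\,\varpi}{6m_n^2},
\end{gather}
where $b_n=1,4,-21$ for spin $0,1/2,1$. Using $q_3=q_1-q_2$, the combination that appears in $X_S$ simplifies to
\begin{align}
N&\equiv\Big(z^2-\sum_ia_i^2\Big)U_0-2s_1s_2s_3\sum_iq_ia_i\nonumber\\
&=2a_1a_2s_1s_2-2q_3s_1s_2s_3(a_1-a_2+a_3)-a_3^2U_0 .
\end{align}
In $X_V$ it is replaced by $N-2uvU_0$, because $u^2+v^2=z^2-2uv$. We find
\begin{equation}
\boxed{\lambda_3=\frac{1}{12(4\pi)^4}\left[\sum_h\frac{\kappa_h}{M_h^2}\sum_nb_nq_n^2\,\partial_h\ln m_n^2-\sump\cJ_S\,I_S-\sump\cJ_V\,I_V\right],}
\label{lambda3}
\end{equation}
with
\begin{align}
I_S&=\int d\nu\,\frac{z^2N}{U_0^3},\\
I_V&=4\int d\nu\,\frac{(u^2-v^2)(N-2uvU_0)}{U_0^3}+\frac{m_1^2-m_2^2}{M^2}\,I_S-\frac{q_3^2\,\delta_{12}}{M^4}.
\end{align}
The coefficient is real. Its first term has the form found in \cite{Gorghetto} for a scalar coupled to both $\cF$ and $\cG$.

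Two of the three integrations are elementary. Each numerator is a homogeneous polynomial of degree six, $P=\sum_{k=0}^4P_k(s_1,s_2)s_3^k$. We set $s_1=Tx$, $s_2=T(1-x)$ and $s_3=Twt$, with $w=x(1-x)$. Then $U_0=T^2w(1+t)$ and the Jacobian is $T^2w$. Integrating over $T$ gives
\begin{equation}
\int d\nu\,\frac{P}{U_0^3}=\sum_{k=0}^4\int_0^1\frac{dx}{\mu^6}\,P_k(x,1-x)\,w^{k-2}\,\Phi_k(\rho),\qquad
\Phi_k(\rho)=\int_0^\infty\frac{2\,t^k\,dt}{(1+t)^3(1+\rho t)^3},
\label{onefold}
\end{equation}
where $\mu^2=xm_1^2+(1-x)m_2^2$ and $\rho=wM^2/\mu^2$. Explicitly,
\begin{align}
(1-\rho)^5\,\Phi_0&=1-8\rho+8\rho^3-\rho^4-12\rho^2\ln\rho,\nonumber\\
(1-\rho)^5\,\Phi_1&=1+9\rho-9\rho^2-\rho^3+6\rho(1+\rho)\ln\rho,\nonumber\\
(1-\rho)^5\,\Phi_2&=-6(1-\rho^2)-2(1+4\rho+\rho^2)\ln\rho,
\end{align}
and $\Phi_3=\Phi_1/\rho$, $\Phi_4=\Phi_0/\rho^2$. The $x$ integrals converge because $P_0$ is divisible by $w^2$ and $P_1$ by $w$.

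Let us now consider three particular cases.

\paragraph{A light charged fermion.}
For $m_2\ll m_1,M$, the integrals are dominated by $s_2\gg s_1,s_3$. In this region
\[
U_0\simeq s_2(s_1+s_3),\qquad N\simeq2q_2s_2^2s_1u,\qquad N-2uvU_0\simeq-2q_2s_2^2s_3u .
\]
The $s_2$ integral factorizes, and the contribution of a single vertex becomes
\begin{equation}
\lambda_3\simeq-\frac{q_2^3\,d}{96\pi^2m_2^3},
\label{edm}
\end{equation}
where
\begin{equation}
d=\frac{m_1}{16\pi^2}\int_0^1dx\,\frac{q_1x+q_3(1-x)}{xm_1^2+(1-x)M^2}\times
\begin{cases}x\,\im(y_Ry_L^*),&\text{scalar},\\[2pt]
\big[4(1-x)+xm_1^2/M^2\big]\,\im(g_Rg_L^*),&\text{vector}.\end{cases}
\end{equation}
These are the standard chirality-flipping one-loop dipole functions \cite{Leveille}, and $d$ is the EDM of $\psi_2$. Eq.~\eqref{edm} is the EDM-induced four-photon term of \cite{Ema}. This checks the normalization of \eqref{lambda3}, as well as the relative weights of the vector and Goldstone graphs.

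\paragraph{QED with one real scalar.}
Take one Dirac fermion of mass $m$ and charge $q$, and a neutral scalar of mass $M$ with coupling $-h\bar\psi(y_s+iy_p\gamma_5)\psi$. This theory is renormalizable and its gauge coupling is purely vectorial. Here $\cJ_S=2m^2y_sy_p$, with weight $1/2$, and $N=2q^2s_1^2s_2^2$. Eq.~\eqref{lambda3} gives
\begin{equation}
\lambda_3=\frac{q^4\,y_sy_p}{6(4\pi)^4m^4}\left[\frac4r-f(r)\right],\qquad
f(r)=\int_0^1dx\,\Phi_0\big(rx(1-x)\big),\qquad r=\frac{M^2}{m^2}.
\label{yukawa}
\end{equation}
Since $0<f\le1$, the bracket is strictly positive for $M<2m$. This is an explicit counterexample to the claim of \cite{Ghasemkhani,Impossibility} that the term $\cF\cG$ cannot come from a consistent field theory.

\paragraph{Vector and axial couplings.}
Take a massive neutral vector with coupling $-V_\mu\bar\psi_1\gamma^\mu(g_v+g_a\gamma_5)\psi_2+{\rm h.c.}$ to two fermions of charge $q$. Then $N-2uvU_0=-2q^2s_1s_2s_3(s_1+s_2)$, and the contribution of this vertex is
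\begin{equation}
\lambda_3\big|_V=-\frac{q^4m_1m_2\,\im(g_ag_v^*)}{3(4\pi)^4}\int_0^1\frac{dx}{\mu^6}\left[\frac{m_1^2-m_2^2}{M^2}\,\Phi_0(\rho)+4(1-2x)\,\Phi_1(\rho)\right].
\label{VA}
\end{equation}
At fixed $w$, the function $\Phi_1(\rho)/\mu^6$ decreases with $\mu^2$. Pairing $x$ with $1-x$ then shows that both terms have the sign of $m_1^2-m_2^2$. Hence \eqref{VA} is non-zero precisely when the two non-zero masses differ and $g_v$ and $g_a$ have a complex ratio.

Such couplings arise without anomalies. Let two Dirac fermions have vector-like charges $1$ and $0$ under a second $U(1)$ with coupling $g'$, broken by a scalar of unit charge. Their mass matrix $\cM$ is then a general complex $2\times2$ matrix. Evaluating $\im\,\tr(Q'\cM Q'\cM^\dagger\cM\cM^\dagger)$, with $Q'={\rm diag}(1,0)$, in the gauge and mass bases gives
\begin{equation}
(m_1^2-m_2^2)\,\cJ_V=-g'^2\,\im\big(\cM_{11}\cM_{22}\cM_{12}^*\cM_{21}^*\big).
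\end{equation}
The full $\lambda_3$ of this model is \eqref{VA} plus the terms of \eqref{lambda3} for the physical scalar, which tend to zero with increasing scalar mass.

\section{The Standard Model}
\label{SM}

In the Standard Model with massless neutrinos, the $W$ has $g_R=0$, and the neutral couplings are real and diagonal. Thus \eqref{main} vanishes. We now show that the three-loop graphs cancel too, to all orders in the constant field. The statement concerns perturbation theory with quarks, and not long-distance hadronic effects. The flavour mechanism is that of Shabalin \cite{Shabalin}, in the operator form given by Pospelov \cite{Pospelov}. We combine it with a property of constant fields due to Ritus \cite{Ritus78}.

By \eqref{CP}, only graphs with a complex CKM factor can contribute, and these need four charged vertices on one quark loop. At three loops the vertices are joined by two $W$ or Goldstone lines. Emission and absorption alternate along the loop, so each boson joins neighbouring vertices. The graph therefore consists of two one-loop self-energies $\Sigma_k$ and $\Sigma_l$, with inner quarks $k$ and $l$, connected by two outer quarks $i$ and $j$ of equal charge. Its CP-odd flavour factor is
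\begin{equation}
J_{ij}^{kl}=\pm\,\im\big(V_{ik}V_{jk}^*V_{jl}V_{il}^*\big),\qquad J^{kl}_{ij}=-J^{kl}_{ji},\qquad \sum_iJ^{kl}_{ij}=0 ,
\label{GIM}
\end{equation}
where the last relation follows from unitarity.

An outer quark enters the vertices only through $(P_L+m_iP_R)\psi_i$. Absorbing this factor in its propagator makes $\Sigma_k$ independent of $m_i$ and $m_j$. The outer line becomes
\begin{equation}
(P_L+m_iP_R)(m_i-\sD)K_i(P_R+m_iP_L)=(Z_0+m_i^2Z_1)K_i,
\end{equation}
with $Z_0=-\sD P_R$ and $Z_1=1-\sD P_L$.

In a constant field, $\Sigma_k$ is a rotation-invariant expression in $D_\mu$, $\gamma_\mu$, $\gamma_5$ and $F_{\mu\nu}$. Moreover,
\begin{equation}
[H,D_\mu]=2iqF_{\mu\nu}D_\nu,\qquad [H,\gamma_\mu]=2iqF_{\mu\nu}\gamma_\nu .
\end{equation}
Thus $H$ generates one and the same rotation of $D_\mu$ and $\gamma_\mu$, and this rotation leaves $F_{\mu\nu}$ fixed. It follows that $[H,\Sigma_k]=0$, so $K_i$ and $K_j$ commute with every factor in the trace. The part of the graph antisymmetric in $i$ and $j$ is then proportional to
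\begin{equation}
(m_i^2-m_j^2)\,\Tr\big[K_iK_j\,O_{kl}\big]=\Tr\big[(K_j-K_i)\,O_{kl}\big],\qquad
O_{kl}=Z_1\Sigma_kZ_0\Sigma_l-Z_0\Sigma_kZ_1\Sigma_l .
\label{cancel}
\end{equation}
Each term on the right is independent of either $i$ or $j$, and the flavour sum vanishes by \eqref{GIM}.

Ultraviolet divergences do not spoil this argument. We may cut off from below the inner proper times and the sum $T$ of the two outer ones. Eq.~\eqref{cancel} then holds at each $T$, because
\[
(m_i^2-m_j^2)\int_0^Tdt\,e^{-tm_i^2-(T-t)m_j^2}=e^{-Tm_j^2}-e^{-Tm_i^2}.
\]
The counterterm of $\Sigma_k$ also commutes with $H$, so the same cancellation applies to it. Every other divergent proper subgraph contains both outer quarks and at least one inner quark, say $l$. Its counterterm is a polynomial of degree at most six in their masses, while the lowest monomial that survives the flavour sum is $m_i^2m_j^4m_l^2$.

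The CKM phase can therefore contribute to $\cL_{\rm odd}$ only from four loops on. In contrast, the three-gluon operator is generated at three loops \cite{Pospelov,Jin}, since a general gluon field has no such commutation property.

\section{$\gamma\gamma\to\gamma\gamma$ cross section and birefringence}
\label{pheno}

To see how $\lambda_3$ enters observables, we write \eqref{L4} in terms of $\cF_\pm=(\cF\pm i\cG)/2$, each of which involves a single helicity:
\begin{equation}
\cL_4=(\lambda_1-\lambda_2-i\lambda_3)\cF_+^2+(\lambda_1-\lambda_2+i\lambda_3)\cF_-^2+2(\lambda_1+\lambda_2)\cF_+\cF_- .
\end{equation}
In terms of the Mandelstam variables, the first two terms give amplitudes of modulus $8|\lambda_1-\lambda_2\mp i\lambda_3|(s^2+t^2+u^2)$. The last gives $8(\lambda_1+\lambda_2)s^2$ and its crossings. For photons of energy $\omega$ in the centre of mass frame, the unpolarized cross section is
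\begin{equation}
\frac{d\sigma}{d\Omega}=\frac{4\omega^6}{\pi^2}\,(3+\cos^2\theta)^2\Big[(\lambda_1+\lambda_2)^2+2(\lambda_1-\lambda_2)^2+2\lambda_3^2\Big].
\end{equation}
With $\lambda_1=q^4/(1440\pi^2m^4)$, $\lambda_2=7\lambda_1/4$ and $\lambda_3=0$, this is the usual QED result. The CP-odd coupling enters only quadratically.

An effect linear in $\lambda_3$ occurs in vacuum birefringence \cite{Millo,Gorghetto}. Consider a wave with electric field $\mathbf e$ crossing a magnetic field at right angles. Let it be polarized at an angle $\varphi$, measured from $\mathbf B$ towards $\mathbf k\times\mathbf B$. The part of \eqref{L4} quadratic in the wave is
\[
16\,\mathbf B^2\mathbf e^2\big(\lambda_1\sin^2\varphi+\lambda_2\cos^2\varphi-\lambda_3\sin\varphi\cos\varphi\big),
\]
so the principal axes satisfy $\tan2\varphi=\lambda_3/(\lambda_1-\lambda_2)$. In the model \eqref{yukawa}, to leading order in the Yukawa couplings, they are rotated by
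\begin{equation}
\varphi=-\frac{5\,y_sy_p}{8\pi^2}\left[\frac4r-f(r)\right].
\end{equation}

\section{Conclusion}
\label{conclusion}

In this paper, we have determined the leading CP-violating self-interactions of a constant electromagnetic field in a general renormalizable theory. They vanish at one loop, and an axial coupling of the photon does not change this for $\lambda_3$. At two loops they are given by eq.~\eqref{main}, which is exact in the field strengths, masses and charges. It depends on only three kinds of CP-odd quantities: $\cJ_S$, $\cJ_V$ and the products $\kappa_h\,\partial_hm_n^2$. The coefficient $\lambda_3$ of any such model follows from its tree-level spectrum and couplings through eqs.~\eqref{lambda3} and \eqref{onefold}.

The interference of vector and axial couplings does induce $\cF\cG$, as envisaged in \cite{Yamashita,Ghasemkhani}. It requires, however, a massive gauge boson, two different fermions and a relative phase. For the Standard Model, we have shown that the CKM contribution is absent through three loops. Its four-loop value and the corrections involving field gradients remain to be computed.

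\appendix
\section{Appendix: Gauge identities}

Here we derive eqs.~\eqref{id1}--\eqref{id3}. Relations of this kind are familiar from tree-level unitarity \cite{LS}.

Let $\Phi$ be the multiplet of real scalars, with vacuum value $\Phi_0$. Let $V$ couple to the generator $T$, which acts as an antisymmetric matrix on $\Phi$ and as $T_{L,R}$ on the fermions. Then $M^2=\frac12\Phi_0\cdot\{T,T^\dagger\}\Phi_0$. For a scalar in the direction $e_h$,
\begin{equation}
\partial_hM^2=e_h\cdot\{T,T^\dagger\}\Phi_0 .
\label{dM}
\end{equation}
The Goldstone field enters as $\Phi\supset i(\chi T\Phi_0+\chi^\dagger T^\dagger\Phi_0)/M$, with only the first term for a real $V$. The fermion mass term is $-\bar\psi_L\cM(\Phi)\psi_R+{\rm h.c.}$, with $\cM(\Phi_0)=m$ diagonal and with linear part $\cM'$. Its gauge invariance reads
\begin{equation}
\cM'(T\Phi)=T_L\cM(\Phi)-\cM(\Phi)T_R .
\label{inv}
\end{equation}

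Setting $\Phi=\Phi_0$ gives the Goldstone couplings
\begin{equation}
y_R=-\frac{i}{M}(m_1g_R-m_2g_L),\qquad y_L=-\frac{i}{M}(m_1g_L-m_2g_R),
\end{equation}
from which \eqref{id1} follows. For a neutral Goldstone boson they give $\kappa\propto\sum_fq_f^2(T_R-T_L)_{ff}$. This is the coefficient of the $V\gamma\gamma$ anomaly, and it vanishes.

The scalar potential $W$ obeys $W'(\Phi)\cdot T\Phi=0$. We differentiate this along $e_h$ and $T^\dagger\Phi_0$, and use the fact that the Goldstone directions are null vectors of $W''$. This gives
\[
W'''(e_h,T^\dagger\Phi_0,T\Phi_0)=-M_h^2\,e_h\cdot TT^\dagger\Phi_0 .
\]
Symmetrizing in $T$ and $T^\dagger$ and using \eqref{dM} yields \eqref{id2}. The ghost mass matrix is $\xi\,\Phi_0\cdot T^aT^b\Phi$ in a Hermitian basis. Hence the two complex ghosts of $V$ couple to $h$ with total strength $\xi\,\partial_hM^2$, as used in Sec.~\ref{analysis}.

Finally, we sum over all neutral scalars, Goldstone bosons included, and apply \eqref{inv} twice:
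\begin{align}
\sum_h\partial_hM^2\,\cM'(e_h)&=\cM'\big(\{T,T^\dagger\}\Phi_0\big)\nonumber\\
&=\{T_L,T_L^\dagger\}m+m\{T_R,T_R^\dagger\}-2T_LmT_R^\dagger-2T_L^\dagger mT_R .
\end{align}
The first two terms have real diagonal elements. The imaginary part of the diagonal element $i$ is therefore
\begin{equation}
\sum_hy^h_{p,i}\,\partial_hM^2=2\sum_jm_j\Big[\im(g_Rg_L^*)_{ij}-\im(g_Rg_L^*)_{ji}\Big].
\end{equation}
We multiply by $q_i^2/(2m_i)$ and sum over all charged fermions and antifermions. The neutral Goldstone bosons drop out because their $\kappa$ vanishes, and we obtain \eqref{id3}.

\end{document}
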